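\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem{prob}[thm]{Open Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\euc}{\mathbb{E}}
\newcommand{\curv}{\mathcal{R}}
\newcommand{\cat}{\mathrm{CAT}}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title{CAT(0) is a semidefinite condition for graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which high-dimensional graph manifolds are non-positively
curved. Such a manifold has a locally $\cat(0)$ metric if and only if
it has a Riemannian metric of non-positive curvature, and this happens
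if and only if an explicit linear system has a positive definite
solution. The property is therefore decidable, and it is exactly as
hard to decide as strict semidefinite feasibility. We also show that
the product of any closed graph manifold with a line has a complete
metric of curvature at most $-1$. These results settle three problems
of Frigerio, Lafont and Sisto.
\end{abstract}

\maketitle
\tableofcontents

In this article we determine when a graph manifold, of any dimension,
carries a metric of non-positive curvature. The manifolds in question
were introduced by Frigerio, Lafont and Sisto \cite{FLS}. They are
assembled from products of cusped hyperbolic manifolds and tori. Each
piece is non-positively curved, but \cite{FLS} contains three
constructions in which the union is not. Among the open problems which
close that monograph are the following. Find necessary and sufficient
conditions for a graph manifold to be non-positively curved. If there
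is a locally $\cat(0)$ metric, must there be a Riemannian one? Is there
a graph manifold whose fundamental group has no proper action on any
proper $\cat(0)$ space?

Our answer to the first two involves a finite system of linear
equations which can be read off from the first homology of the pieces
(Definition~\ref{def:system}).

\begin{main}\label{thm:criterion}
For a graph manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has a smooth Riemannian metric of non-positive sectional
curvature which is a product near the boundary.
\item $M$ has a locally $\cat(0)$ metric.
\item Some finite index subgroup of $\pi_1M$ acts properly by
semisimple isometries on a complete $\cat(0)$ space.
\item $M$ has a positive compatible system.
\end{enumerate}
\end{main}

We call $M$ \emph{non-positively curved} when these conditions hold.
Condition (4) is an instance of \emph{strict semidefinite
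feasibility}: given homogeneous linear equations, with integer
coefficients, in the entries of a symmetric matrix, decide whether
there is a positive definite solution. Every instance can in turn be
encoded by a manifold, so the criterion cannot be replaced by a
computationally simpler one.

\begin{main}\label{thm:algorithm}
It is decidable, from the homological data of a graph manifold,
whether it is non-positively curved. This problem is polynomial time
equivalent to strict semidefinite feasibility, and it remains so for
closed manifolds in which every base is the exterior of the Borromean
rings.
\end{main}

Notice that condition (3) excludes parabolic isometries. Once these are
allowed there is no obstruction at all, and the third question has a
negative answer.

\begin{main}\label{thm:line}
If $M$ is a closed graph manifold, then $M\times\R$ has a complete
Riemannian metric of sectional curvature at most $-1$. Consequently the
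fundamental group of every $n$-dimensional graph manifold acts freely
and properly on an $(n+1)$-dimensional Hadamard manifold.
\end{main}

In dimension $3$ the first two problems are well understood. Leeb
\cite{Le} found graph manifolds with no metric of non-positive
curvature, Buyalo and Kobel'skii \cite{BK1} gave a criterion (see also
\cite{BS}), and Kapovich and Leeb \cite{KL1} treated actions on
singular spaces. Higher-dimensional manifolds in which every base is a
surface are studied in \cite{BK2}. Our proof that condition (4) is
necessary is the flat torus argument of \cite{Le} and \cite{KL1},
written out for arbitrary pieces, and our proof that it is sufficient
extends the construction in \cite{Le}. Decidability then comes from
Tarski's theorem. Elder and McCammond \cite{EM} used that theorem to
test the curvature of a given polyhedral metric, whereas here the
metric is the unknown.

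The closest predecessor of Theorem~\ref{thm:line} is due to Fujiwara
and Shioya \cite{FS}. They obtain curvature in $[-1,0)$ on $M\times\R$
when the pieces are glued by isometries. See \cite{AS} and \cite{Be}
for related constructions. We allow arbitrary affine gluings and give
up the lower curvature bound.

\vspace{1em}
\noindent\textbf{Overview of the Sections}\\
Sections~\ref{sec:graph} and~\ref{sec:curvature} fix our terminology
and collect the standard facts we need. Compatible systems are defined
in Section~\ref{sec:systems}. In Section~\ref{sec:actions} we extract
one from a group action, and in Section~\ref{sec:metrics} we use one to
build a metric. Section~\ref{sec:collapse} contains the curvature
estimate behind Theorem~\ref{thm:line}, and Section~\ref{sec:encoding}
shows how to turn linear equations into manifolds. The three theorems
are assembled in Section~\ref{sec:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
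\section{Graph manifolds}\label{sec:graph}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with the objects under study. The standard reference is
\cite{FLS}. Homology has real coefficients unless we say otherwise.

\begin{defn}[Pieces]
A \emph{base} is a compact manifold $N$ of dimension $m\geq2$ obtained
from a connected, complete, non-compact hyperbolic manifold of finite
volume, all of whose cusps are toric, by removing disjoint
horospherical neighborhoods of the cusps. A \emph{piece} is a product
$V=N\times\T^d$ of a base and a torus, with $d\geq0$. Its \emph{fiber
space} is $F_V=H_1(\T^d)$. Each boundary component of $V$ is a torus
with a natural affine structure.
\end{defn}

\begin{defn}[Graph manifolds]
A \emph{graph manifold} of dimension $n\geq3$ is a connected manifold
$M$ obtained from finitely many $n$-dimensional pieces by gluing some
of their boundary components in pairs by affine diffeomorphisms. The
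images of the boundary components are the \emph{tori of $M$}, and those
in the interior are \emph{walls}. A \emph{side} $(V,T)$ is a piece
together with one of its boundary components. Thus a wall has two
sides, which may belong to the same piece.
\end{defn}

In \cite{FLS} the name is reserved for the case where every base has
dimension at least $3$, and surfaces are admitted in an extended
version. We will not need to separate the two. Since the boundary tori
of a piece are $\pi_1$-injective, the pieces and tori of $M$ are
$\pi_1$-injective in $M$.

\begin{defn}[Homological data]
Each side $(V,T)$ determines linear maps
\[ F_V\hookrightarrow H_1(T)\xrightarrow{\ i\ }H_1(V). \]
The \emph{homological data} of $M$ is the list of these maps, written
as matrices in rational bases. We say that $M$ is \emph{irreducible}
if at every wall the two fiber spaces intersect trivially.
\end{defn}

\begin{conv}[Flat metrics]
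Flat metrics on affine tori are always taken to be translation
invariant, so that a flat metric on $T$ is the same thing as an inner
product on $H_1(T)$. A locally $\cat(0)$ metric on $M$ is understood to
be a length metric which induces the topology of $M$.
\end{conv}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-positive curvature}\label{sec:curvature}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need one theorem about $\cat(0)$ spaces and one set of formulas from
Riemannian geometry.

\begin{defn}[Semisimple isometries]
The \emph{translation length} of an isometry $\gamma$ of a metric space
$X$ is $|\gamma|=\inf_x d(x,\gamma x)$. The set where the infimum is
attained is $\Min(\gamma)$, and $\gamma$ is \emph{semisimple} if this
set is non-empty. For a group $A$ we put
$\Min(A)=\bigcap_{\gamma\in A}\Min(\gamma)$.
\end{defn}

\begin{thm}[Flat Torus Theorem {\cite[II.7.1]{BH}}]\label{thm:flat}
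Let $A\cong\Z^d$ act properly by semisimple isometries on a $\cat(0)$
space. Then $\Min(A)$ is non-empty and splits as $Y\times\euc^d$, with
$A$ acting trivially on $Y$ and as a lattice of translations on
$\euc^d$. Every isometry which normalizes $A$ preserves $\Min(A)$ and
its splitting.
\end{thm}

In particular, $\gamma\mapsto|\gamma|^2$ extends to a positive definite
quadratic form on $A\otimes\R$.

\begin{defn}[Shape operators]
Consider a Riemannian metric $dt^2+h_t$ on the product of an interval
and a manifold. Its \emph{shape operator} $S$ is defined by
$\partial_th_t=2h_t(S\,\cdot\,,\cdot)$. We write $\curv$ for the
curvature operator of the total space, and $\curv_t$ and $\nabla$ for
the curvature operator and connection of $h_t$. Signs are chosen so
that $\langle\curv\xi,\xi\rangle$ is the sectional curvature when $\xi$
is a unit decomposable $2$-vector.
\end{defn}

The next statement consists of the radial, Gauss and Codazzi equations
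\cite[Section~3.2]{Pe}. The sign in the last one will play no role.

\begin{thm}\label{thm:formulas}
For vectors $X,Y,Z$ and a $2$-vector $\eta$ tangent to a level set of
$t$,
\begin{align*}
\langle\curv(\partial_t\wedge X),\partial_t\wedge X\rangle
  &=-\langle(\partial_tS+S^2)X,X\rangle,\\
\langle\curv\eta,\eta\rangle
  &=\langle\curv_t\eta,\eta\rangle-\langle(\Lambda^2S)\eta,\eta\rangle,\\
\langle\curv(X\wedge Y),\partial_t\wedge Z\rangle
  &=\pm\langle(\nabla_XS)Y-(\nabla_YS)X,Z\rangle.
\end{align*}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compatible systems}\label{sec:systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we write down the linear system which appears in
Theorem~\ref{thm:criterion}. It says that the inner product with a
fiber, which is at first defined separately on each boundary torus of a
piece, extends to a cohomology class on the whole piece.

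\begin{defn}[Compatible systems]\label{def:system}
A \emph{compatible system} for $M$ consists of a symmetric bilinear
form $g_T$ on $H_1(T)$ for each torus $T$, and a bilinear map
$b_V\colon F_V\times H_1(V)\to\R$ for each piece $V$, such that
\begin{equation}\label{eq:system}
g_T(z,x)=b_V(z,ix)\qquad\text{for all }z\in F_V\text{ and }x\in H_1(T)
\end{equation}
at every side $(V,T)$. The system is \emph{positive} if every $g_T$ is
positive definite.
\end{defn}

\begin{rem}[Doubles]\label{rem:double}
The double of $M$ along its boundary is a closed graph manifold. It has
a positive compatible system if and only if $M$ does, since a system on
the double restricts to $M$, and a system on $M$ can be used on both
halves.
\end{rem}

When no positive system exists there is a certificate to that effect.

\begin{lem}\label{lem:dual}
The manifold $M$ has no positive compatible system if and only if one
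can assign a tensor $\theta_{V,T}\in F_V\otimes H_1(T)$ to each side so
that the following hold.
\begin{enumerate}
\item For each piece $V$, the tensors $(1\otimes i)\theta_{V,T}$ at its
sides sum to zero.
\item For each torus $T$, the symmetric part $Q_T$ of the sum of the
tensors at its sides is positive semidefinite, and some $Q_T$ is
non-zero.
\end{enumerate}
\end{lem}

\begin{proof}
The tuples $(g_T)$ which occur in compatible systems form a linear
subspace. By the separation theorem, this subspace misses the open cone
of positive definite tuples exactly when it is annihilated by a
non-zero tuple $(Q_T)$ of positive semidefinite tensors. The functional
$\sum_Tg_T(Q_T)$ vanishes on all solutions of \eqref{eq:system} exactly
when it is a linear combination of those equations, that is, when
\[ \sum_Tg_T(Q_T)=\sum_{(V,T)}
\bigl(g_T(\theta_{V,T})-b_V((1\otimes i)\theta_{V,T})\bigr) \]
for suitable tensors $\theta_{V,T}$, identically in the unknowns.
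Comparing the coefficients of $b_V$ and of $g_T$ gives (1) and (2).
\end{proof}

For circle fibers most of the unknowns can be eliminated.

\begin{lem}\label{lem:circles}
Let $M$ be irreducible, suppose that every fiber is a circle, and let
$z_V$ be the class of the fiber of $V$. Then $M$ has a positive
compatible system if and only if there are classes $\chi_V\in H^1(V)$
with $a_V:=\chi_V(z_V)>0$ such that
\[ \chi_V(z_W)=\chi_W(z_V)\qquad\text{and}\qquad
   \chi_V(z_W)^2<a_Va_W \]
at every wall. Here $V$ and $W$ are the pieces on the two sides, and
all the classes are viewed in the wall.
\end{lem}

\begin{proof}
Given a positive system, put $\chi_V=b_V(z_V,\cdot)$. The conditions
say that the Gram matrix of the independent vectors $z_V,z_W$ is
symmetric and positive definite. Conversely, suppose that the classes
$\chi_V$ are given. At a wall $T$ choose a basis of $H_1(T)$ beginning
with $z_V,z_W$. Equation \eqref{eq:system} prescribes the first two
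rows and columns of $g_T$, and their intersection is a positive
definite block. Filling the remaining block with a large multiple of
the identity makes $g_T$ positive definite. A boundary torus is treated
in the same way with one row.
\end{proof}

\begin{exmp}\label{exmp:eight}
Let $N$ be the exterior of the figure eight knot, with meridian $\mu$
and longitude $\ell$. Glue two copies of $N\times S^1$ by setting
$z'=z+\ell$, $\ell'=-\ell$ and $\mu'=\mu$. The result is a closed
irreducible graph manifold. Since $\ell$ is null-homologous on both
sides, the tensors $-z\otimes\ell$ and $z'\otimes\ell$ satisfy the
first condition of Lemma~\ref{lem:dual}. Their sum is
$\ell\otimes\ell$, so there is no positive system. Compare the
irreducible examples in \cite[Chapter~11]{FLS}.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extracting systems from actions}\label{sec:actions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

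We now show that the translation lengths of a proper semisimple action
form a positive compatible system. First we dispose of finite index
subgroups by the usual induction.

\begin{lem}\label{lem:induce}
If a finite index subgroup of a group $\Gamma$ acts properly by
semisimple isometries on a complete $\cat(0)$ space $X$, then $\Gamma$
acts in the same way on a finite power of $X$.
\end{lem}

\begin{proof}
We may assume that the subgroup $\Gamma'$ is normal. Let
$\delta_1,\dots,\delta_k$ be coset representatives. Evaluation at these
elements identifies $X^k$ with the space of $\Gamma'$-equivariant maps
$\Gamma\to X$, on which $\Gamma$ acts isometrically by right
translation. An element $\gamma\in\Gamma'$ acts on the $j$-th factor as
$\delta_j\gamma\delta_j^{-1}$, so $\Gamma'$ acts properly and by
semisimple isometries. Properness passes to $\Gamma$ because the index
is finite. Finally, an isometry of a complete $\cat(0)$ space which has
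a semisimple positive power is semisimple \cite[II.6.7, II.6.8]{BH}.
\end{proof}

\begin{lem}\label{lem:necessary}
If $\pi_1M$ acts properly by semisimple isometries on a $\cat(0)$
space, then $M$ has a positive compatible system.
\end{lem}

\begin{proof}
For each torus $T$, let $g_T$ be the inner product on $H_1(T)$ with
$g_T(x,x)=|x|^2$ for $x\in\pi_1T$. It exists by
Theorem~\ref{thm:flat}. Translation length is invariant under
conjugation, so $g_T$ does not depend on a choice of basepoints or on
the side from which $T$ is viewed.

Let $V=N\times\T^d$ be a piece with $d>0$, and let $A=\pi_1\T^d$. Since
$A$ is central in $\pi_1V$, each $\gamma\in\pi_1V$ acts on
$\Min(A)=Y\times\euc^d$ as a pair of isometries $(\gamma_1,\gamma_2)$.
The isometry $\gamma_2$ commutes with a lattice of translations, and so
it is itself a translation, say by the vector $\tau(\gamma)$. The
homomorphism $\tau$ induces a linear map $H_1(V)\to\R^d$, and we define
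$b_V(z,x)=\langle\tau(z),\tau(x)\rangle$.

To check \eqref{eq:system}, let $B=\pi_1T$ for a side $(V,T)$, chosen
so that $A\leq B\leq\pi_1V$. Pick a point $(y,e)$ of the non-empty set
$\Min(B)\subset\Min(A)$. Every $x\in B$ satisfies
\[ |x|^2=d(y,x_1y)^2+|\tau(x)|^2. \]
An element $z\in A$ acts trivially on $Y$, and therefore
\[ 2g_T(z,x)=|xz|^2-|x|^2-|z|^2=2\langle\tau(z),\tau(x)\rangle.
\qedhere \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Building metrics from systems}\label{sec:metrics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The hyperbolic structures on the bases do not appear in
Definition~\ref{def:system}. The reason is that a base can be given any
boundary metric whatsoever. The deformation of cusps used for this is
standard; compare \cite{Le}.

\begin{lem}\label{lem:cusps}
Let $N$ be a base, and choose a flat metric $q_C$ on each boundary
component $C$. Then $N$ has a metric of non-positive sectional
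curvature which near each $C$ is the product of $q_C$ with an interval.
\end{lem}

\begin{proof}
The cusp removed at $C$ is $[0,\infty)\times C$ with the metric
$dt^2+e^{-2t}p$, where $p$ is flat. Choose linear coordinates on the
universal cover of $C$ in which $p=\sum dx_j^2$ and
$q_C=\sum c_j^2dx_j^2$, with $c_j>0$. Fix $\delta>0$ so that
$\delta c_j<1$ for every $j$ and every cusp. There are smooth convex
non-increasing functions $f_j$ which equal $e^{-t}$ near $0$ and equal
$\delta c_j$ for large $t$. For instance, let $-f_j'$ be a
non-increasing function of compact support which equals $e^{-t}$ near
$0$ and has integral $1-\delta c_j$.

Replace the metric on the cusp by $dt^2+\sum f_j(t)^2dx_j^2$. The level
sets are flat and $S$ is parallel along them. By
Theorem~\ref{thm:formulas} the curvature operator is diagonal, with
eigenvalues $-f_j''/f_j$ and $-f_j'f_k'/(f_jf_k)$, none of which is
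positive. Truncate each cusp in the region where all the $f_j$ are
constant, and multiply the metric by $\delta^{-2}$.
\end{proof}

\begin{lem}\label{lem:sufficient}
If $M$ has a positive compatible system, then it has a smooth metric of
non-positive sectional curvature which near each torus $T$ is the
product of $g_T$ with an interval.
\end{lem}

\begin{proof}
Since the gluing maps are affine, it is enough to construct such a
metric on each piece $V=N\times\T^d$. Write $F=F_V$, so that
$H_1(V)=H_1(N)\oplus F$.

\textbf{Step 1:} The restriction of $b_V$ to $F\times F$ agrees with
$g_T$ at any side of $V$, so it is an inner product. We denote it by
$\langle\cdot,\cdot\rangle$. Define $\tau\colon H_1(N)\to F$ by
$\langle z,\tau y\rangle=b_V(z,y)$ for all $z\in F$.

\textbf{Step 2:} Let $T=C\times\T^d$ be a boundary component. We also
write $\tau$ for the induced map on $H_1(C)$. By \eqref{eq:system}, the
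vector $y-\tau y$ is $g_T$-orthogonal to $F$ for every $y\in H_1(C)$.
Hence, for $z\in F$,
\begin{equation}\label{eq:split}
g_T(y+z,y+z)=q_C(y,y)+|z+\tau y|^2,
\end{equation}
where $q_C(y,y)=g_T(y-\tau y,y-\tau y)$ is positive definite. Let $h$
be the metric on $N$ which Lemma~\ref{lem:cusps} provides for these
forms $q_C$.

\textbf{Step 3:} Choose a closed $F$-valued $1$-form $\omega$ on $N$
whose periods are given by $\tau$. On a collar of $C$, it differs by an
exact form from the pullback of the translation invariant form on $C$
with the same periods. After subtracting the differential of a cut off
primitive, we may assume that the two agree near $C$. Regard $\T^d$ as
a quotient of $F$, with tautological $F$-valued $1$-form $dz$, and give
$V$ the metric
\[ h+|dz+\omega|^2. \]
Locally $\omega=du$, and $(p,z)\mapsto(p,z+u(p))$ is a local isometry
to the Riemannian product of $(N,h)$ and $F$. Thus the curvature is
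non-positive. By \eqref{eq:split} the metric has the required form near
the boundary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collapsing the pieces}\label{sec:collapse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When the flat metrics on the two sides of a wall disagree,
interpolating between them creates positive curvature. In this section
we remove it with the help of one extra coordinate $t$. As
$t\to-\infty$ we shrink the distance across the wall exponentially, and
we shrink the pieces and the wall itself doubly exponentially. The
product of the two rates contributes enough negative curvature to
absorb the interpolation.

\begin{defn}[Rates]
Put $f(t)=\exp(t-e^{-2t})$. We use the abbreviations
\[ \lambda=f'/f=1+2e^{-2t},\qquad \kappa=f''/f=1+4e^{-4t}. \]
Notice that $\lambda\geq1$, $\kappa\geq1$ and $\kappa\geq\lambda^2/2$.
\end{defn}

Over the pieces we use a warped product, as in \cite{BO}.

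\begin{lem}\label{lem:warp}
If $g$ has non-positive sectional curvature, then $dt^2+f(t)^2g$ has
sectional curvature at most $-1$.
\end{lem}

\begin{proof}
Here $S=\lambda I$, so the Codazzi term vanishes. Every tangent plane
has an orthonormal basis $\cos\varphi\,\partial_t+\sin\varphi\,X,\ Y$
with $X,Y$ orthonormal and tangent to a level set. By
Theorem~\ref{thm:formulas} its curvature is at most
$-\kappa\cos^2\varphi-\lambda^2\sin^2\varphi$.
\end{proof}

\begin{defn}[Necks]\label{def:neck}
A \emph{neck} is a product $T\times[0,3]$ together with a smooth path
$g_s$, $0\leq s\leq3$, of flat metrics on the torus $T$ which is
constant on $[0,1]$ and on $[2,3]$. Fix a smooth function
$\beta\colon[0,3]\to[0,1]$ which vanishes near the endpoints and equals
$1$ on a neighborhood of $[1,2]$. For $L\geq1$, the \emph{neck metric}
on $\R\times T\times[0,3]$ is
\[ dt^2+a(t,s)^2ds^2+f(t)^2g_s,\qquad\text{where}\quad
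   a^2=f(t)^2+L^2e^{2t}\beta(s)^2. \]
Near $s=0$ and $s=3$ this is the warped product
$dt^2+f(t)^2(ds^2+g_s)$.
\end{defn}

\begin{lem}\label{lem:neck}
For every neck and all sufficiently large $L$, the neck metric has
sectional curvature at most $-1/2$.
\end{lem}

\begin{proof}
Let $\nu=a^{-1}\partial_s$, and let $P$ be the orthogonal projection
onto $\nu$ within a level set of $t$. The shape operator is
\[ S=\lambda I+(\alpha-\lambda)P,\qquad\text{where }
   \alpha=\partial_ta/a. \]

\textbf{Step 1:} We estimate the main terms. The function $a$ is the
length of the vector $v=(f,Le^t\beta)\in\R^2$. Thus $\alpha$ is a
weighted average of $\lambda$ and $1$, and $1\leq\alpha\leq\lambda$. By
the Cauchy--Schwarz inequality,
\[ \partial_t^2a\geq\langle v,\partial_t^2v\rangle/a\geq a. \]
It follows that $\partial_tS+S^2$ has eigenvalue
$\partial_t^2a/a\geq1$ on $\nu$ and eigenvalue $\kappa$ on vectors
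tangent to $T$. The eigenvalues of $\Lambda^2S$ are $\alpha\lambda$ and
$\lambda^2$, and both are at least $\lambda$.

\textbf{Step 2:} We compute the Codazzi term. On a level set, $\alpha$
depends only on $s$, so that $X(\alpha)PY-Y(\alpha)PX=0$. Moreover
$\nu$ is a gradient field, so $\nabla\nu$ is symmetric. Therefore
\[ (\nabla_XS)Y-(\nabla_YS)X=(\alpha-\lambda)
\bigl(\langle\nu,Y\rangle\nabla_X\nu-\langle\nu,X\rangle\nabla_Y\nu\bigr).
\]
This vector is orthogonal to $\nu$.

\textbf{Step 3:} We bound the geometry of the level sets. For
$s\notin[1,2]$ they are flat and $\nabla\nu=0$. Near $s\in[1,2]$ the
function $a$ depends only on $t$, and a homothety of the universal
cover of $T$ shows that the level set is locally isometric to
$a^2(ds^2+g_s)$. By compactness,
\[ \|\curv_t\|\leq C/a^2\qquad\text{and}\qquad\|\nabla\nu\|\leq C/a \]
there, for a constant $C$ which does not depend on $t$ or $L$.

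\textbf{Step 4:} Write a $2$-vector as
$\xi=\partial_t\wedge(c\nu+U)+\eta$, with $U$ tangent to $T$ and $\eta$
tangent to the level set. Put
\[ D=c^2+\kappa|U|^2+\lambda|\eta|^2\ \geq\ |\xi|^2. \]
For $s\notin[1,2]$, Theorem~\ref{thm:formulas} and the first three
steps give $\langle\curv\xi,\xi\rangle\leq-D$. For $s\in[1,2]$, after
multiplying $C$ by a constant depending on the dimension, they give
\[ \langle\curv\xi,\xi\rangle\leq
   -D+\frac{C}{a^2}|\eta|^2+\frac{C\lambda}{a}|U|\,|\eta|. \]
In this region $a^2\lambda\geq L^2e^{2t}\cdot2e^{-2t}\geq L^2$, so
$1/a\leq\sqrt\lambda/L$. The first error term is thus at most
$CD/L^2$. The second is at most
\[ \frac CL\,(\lambda|U|)(\sqrt\lambda\,|\eta|)
   \leq\frac C{2L}\bigl(\lambda^2|U|^2+\lambda|\eta|^2\bigr)
   \leq\frac{CD}L. \]
For $L\geq\max\{1,4C\}$ we conclude that
$\langle\curv\xi,\xi\rangle\leq-D/2\leq-|\xi|^2/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
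\section{Encoding linear equations}\label{sec:encoding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we start from a system of equations and produce a graph
manifold. The equations are first put into a form which a single wall
can test.

\begin{defn}[Basic equations]
A \emph{basic equation} for an inner product $g$ on $\R^d$ is an
equation $g(f_1,f_2)=0$, given together with a basis $f_1,\dots,f_d$ of
$\Z^d$.
\end{defn}

\begin{lem}\label{lem:basic}
An instance of strict semidefinite feasibility can be converted in
polynomial time into a list of basic equations which is satisfied by
some inner product if and only if the instance has a positive definite
solution.
\end{lem}

\begin{proof}
Let the unknown be a form $q$ on $\R^k$. Each of the given equations
can be written as $\sum_{j=1}^kq(e_j,w_j)=0$ with $w_j\in\Z^k$. Let
\[ \Z^d=(\Z^k)^k\oplus\Z x\oplus\Z y, \]
and write $w^j$ for the copy of $w\in\Z^k$ in the $j$-th summand. First
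require that the $k+2$ summands be mutually orthogonal. These are basic
equations for pairs of standard basis vectors. Next require that
\[ g(e_r^1+e_r^j+x,\ e_s^1-e_s^j+y)=0
   \qquad(1\leq r,s\leq k,\ \ 2\leq j\leq k). \]
Given the first set of equations, these say that $g$ induces the same
form $q$ on all $k$ copies of $\R^k$. Finally, replace each of the
given equations by
\[ g\Bigl(\sum_je_j^j+x,\ \sum_jw_j^j+y\Bigr)=0. \]
The equations in the last two displays are basic, because their two
arguments can replace $x$ and $y$ in the standard basis. A solution $g$
restricts to a solution $q$, and a solution $q$ yields the solution
$q\oplus\dots\oplus q\oplus I_2$.
\end{proof}

\begin{thm}\label{thm:borromean}
From a non-empty list of basic equations on $\R^d$, $d\geq3$, one can
construct in polynomial time a closed graph manifold of dimension $d+3$
which has a positive compatible system if and only if some inner
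product satisfies the equations. Every base is the exterior of the
Borromean rings.
\end{thm}

\begin{proof}
The exterior $B$ of the Borromean rings is hyperbolic \cite{Th}. Its
three meridians form a basis of $H_1(B)$, and its longitudes are
null-homologous. Consequently, three forms on the boundary tori of
$V=B\times\T^d$ satisfy \eqref{eq:system} for some $b_V$ if and only if
they agree on $F_V$ and each longitude is orthogonal to $F_V$.

Let $V$ and $V'$ be two such pieces, with chosen bases $f_j$ and $f_j'$
of their fiber lattices. Choose a boundary torus of each, with
meridians $\mu,\mu'$ and longitudes $\ell,\ell'$. We use three ways of
gluing them.
\begin{itemize}
\item At a \emph{copying wall}, $f_j'=f_j$ for all $j$, $\mu'=\mu$ and
$\ell'=\ell$.
\item A wall which \emph{forgets $f_j$} is the same, except that
$f_j'=\mu$ and $\mu'=f_j$.
\item A \emph{testing wall} is the same as a copying wall, except that
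$f_2'=\ell$ and $\ell'=f_2$.
\end{itemize}
Take one piece for each equation and join these pieces in a row by
copying walls, using the standard basis of $\Z^d$. Each piece of the
row still has a free boundary torus. Give its fiber the basis
$f_1,\dots,f_d$ which comes with its equation, and attach a chain of
$d-1$ new pieces there. The successive walls of the chain forget
$f_3,\dots,f_d$, and the last is a testing wall. By
Remark~\ref{rem:double} it suffices to prove the equivalence for the
resulting manifold with boundary.

A positive compatible system induces the same inner product $g$ on all
the fibers in the row. The number $g(f_1,f_2)$ is unchanged across each
forgetting wall of the corresponding chain. At the testing wall it is
the inner product of $f_1'$ and $\ell'$, which is zero. Thus $g$
satisfies the equations.

Conversely, place a solution $g$ on the fiber of the first piece of the
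row. The pieces are arranged in a tree, and we work outward from this
root. Once the fiber of a piece has an inner product, extend it to each
remaining boundary torus by declaring $\mu$ and $\ell$ to be
orthonormal and orthogonal to the fiber. At a wall this determines the
inner product on the next fiber $F_{V'}$, and we need only check that
$\ell'$ is orthogonal to $F_{V'}$. This is clear at copying and
forgetting walls. On arrival at a testing wall, each of
$f_3,\dots,f_d$ is orthogonal to all the other basis vectors, and $f_2$
is orthogonal to $f_1$ by assumption. Hence $\ell'=f_2$ is orthogonal
to the basis $f_1,\ell,f_3,\dots,f_d$ of $F_{V'}$.
\end{proof}

These manifolds are not irreducible, and their dimension grows with the
instance. There is a similar result for irreducible manifolds of
dimension $4$. By \emph{strict second-order feasibility} we mean the
version of the problem in which the unknown is a list of symmetric
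$2\times2$ matrices, all of which are to be positive definite.

\begin{thm}\label{thm:four}
For closed irreducible $4$-dimensional graph manifolds with circle
fibers, the existence of a positive compatible system is polynomial
time equivalent to strict second-order feasibility.
\end{thm}

\begin{proof}
One reduction is Lemma~\ref{lem:circles}, followed by Gaussian
elimination of the classes $\chi_V$. For the other, let $N$ be the
exterior of the hyperbolic chain link with three components \cite{MP}.
Its linking numbers are $\pm1$. After reorienting the components and
possibly reflecting, they all equal $1$, so that
$\ell_j+\mu_j=\mu_1+\mu_2+\mu_3$ in $H_1(N)$.

\textbf{Step 1:} Mark a class $y_j$ on the $j$-th boundary torus of
$N\times S^1$ in one of the three ways below. The last column lists the
possible triples $(\chi(y_1),\chi(y_2),\chi(y_3))$ for a class $\chi$
with $\chi(z)=a$.
\[
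\begin{array}{lll}
\text{equality piece} & y_j=\ell_j+\mu_j & (c,c,c)\\
\text{sum piece} & y_j=\ell_j-2\mu_j & \text{any triple with sum }0\\
\text{cone piece} & y_j=\ell_j+\mu_j\ (j=1,2),\ \ y_3=\ell_3+\mu_3+z
  & (c,c,c+a)
\end{array}
\]
The pair $z,y_j$ is always part of an integral basis. We may therefore
glue any two marked tori so that the fiber of each becomes the marked
class of the other, and the two fibers are then independent. By
Lemma~\ref{lem:circles}, such a wall requires the two marked classes to
have a common value $c$ with $c^2<aa'$.

\textbf{Step 2:} For each unknown matrix
$\left(\begin{smallmatrix}a&c\\c&a'\end{smallmatrix}\right)$, glue two
cone pieces along their first tori. This wall expresses positive
definiteness. The four remaining tori carry the values $c$, $c$, $c+a$
and $c+a'$. Rewrite the given equations in the variables $c$, $c+a$ and
$c+a'$.

\textbf{Step 3:} Add variables so that every equation has the form
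$u+v+w=0$. This costs only polynomially many new equations: $o+o+o=0$
defines zero, $u+u'+o=0$ defines negatives, sums take two equations,
and integer multiples are obtained by repeated doubling. Then add one
more equation $u+u'+o=0$, with $u'$ new, for every variable $u$, and
repeat each equation three times. Take a sum piece for each equation.

\textbf{Step 4:} Each variable now occurs on some number $r\geq3$ of
free tori. A row of $r-2$ equality pieces has $r$ free tori, and we
glue these to the occurrences. The result is closed and irreducible,
and it is connected through the variable $o$. Classes as in
Lemma~\ref{lem:circles} give a solution of the instance. Conversely, a
solution gives classes which satisfy all the equalities of that lemma,
as well as the inequalities at the walls of Step~2. Every other wall is
adjacent to an equality piece. Its inequality holds once we take $a=1$
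on the sum pieces and $a$ sufficiently large on the equality pieces.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Main Theorems}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A metric as in (1) makes $M$ a locally convex subset of a closed
Riemannian manifold of non-positive curvature, namely $M$ itself or its
double. Such a manifold is locally $\cat(0)$ \cite[II.1A.6]{BH}, which
gives (2). If (2) holds, then the universal cover of $M$ is a complete
$\cat(0)$ space \cite[II.4.1]{BH}. The group $\pi_1M$ acts on it
properly and cocompactly, and hence by semisimple isometries
\cite[II.6.10]{BH}. This gives (3). Lemmas~\ref{lem:induce}
and~\ref{lem:necessary} show that (3) implies (4), and
Lemma~\ref{lem:sufficient} shows that (4) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
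In rational bases, \eqref{eq:system} is a finite system of linear
equations with rational coefficients. Positivity says that the leading
principal minors of each $g_T$ are positive. The positive compatible
systems thus form a semi-algebraic set which is explicitly defined over
the rationals, and by Tarski's theorem \cite{BCR} we can decide whether
it is empty. Theorem~\ref{thm:criterion} completes the first assertion.

For the second, eliminate the unknowns $b_V$ by Gaussian elimination
and arrange the $g_T$ as the diagonal blocks of one matrix, whose other
entries are required to vanish. This reduces our problem to strict
semidefinite feasibility in polynomial time. The opposite reduction is
provided by Lemma~\ref{lem:basic} and Theorem~\ref{thm:borromean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Give each base a metric as in Lemma~\ref{lem:cusps}, give each fiber a
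flat metric, and give each piece the product metric. Every wall
receives a flat metric from each of its sides. Since the gluing is
affine, these two metrics can be joined by a path of flat metrics.
Inserting the corresponding neck in place of each wall does not change
the diffeomorphism type of $M$.

On $\R\times M$ use the warped metric of Lemma~\ref{lem:warp} over the
pieces, and the neck metrics with $L$ large over the necks. The pieces
have product collars, so by the last sentence of
Definition~\ref{def:neck} these metrics fit together smoothly. The
function $t$ is proper and has unit gradient, so the resulting metric
is complete. Its sectional curvature is at most $-1/2$ by
Lemmas~\ref{lem:warp} and~\ref{lem:neck}, and multiplying the metric by
$1/2$ makes it at most $-1$.

The universal cover is a Hadamard manifold on which $\pi_1M$ acts
freely and properly. If $M$ has boundary, then it is a retract of its
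double, and we restrict the action of the fundamental group of the
double.
\end{proof}

\begin{rem}[Dimension three]
A closed non-geometric graph manifold of dimension $3$, in the
classical sense, has a finite cover whose Seifert pieces are products
of hyperbolic surfaces and circles \cite{KL2}. Theorem~\ref{thm:line}
applies to this cover. Inducing as in Lemma~\ref{lem:induce}, we obtain
a proper action of the original group on a product of Hadamard
manifolds, and the action is free because the group is torsion-free.
Thus the examples of \cite{Le}, which carry no metric of non-positive
curvature, are homotopy equivalent to complete manifolds which do.
\end{rem}

The metric in Theorem~\ref{thm:line} has sectional curvatures equal to
$-\kappa=-1-4e^{-4t}$, so it is unbounded below. The rapid collapse
which causes this is what absorbs the mismatch at the walls. We do not
know whether it can always be avoided, as it can for the isometric
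gluings of \cite{FS}.

\begin{prob}
For which closed graph manifolds $M$ does $M\times\R$ have a complete
metric with sectional curvature in $[-1,0]$?
\end{prob}

\end{document}
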